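\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.} }
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathfrak M}
\begin{document}

\begin{center}
{\bf\Large A SHORT PROOF OF SOLVABILITY FOR SCHR\"ODINGER\\[3mm]
EQUATIONS WITH MEASURES ON THE BOUNDARY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V\'eron and Yarur proved that, for a locally bounded $V\ge0$ in a smooth bounded domain, the equation $-\Delta u+Vu=0$ can be solved with any positive boundary measure which does not charge the null sets of a certain capacity. We obtain this theorem from one dominated limit of classical Dirichlet problems and Tonelli's theorem. A homogeneity argument then describes all good measures and all reduced measures. We also give direct proofs of their theorems on the boundary trace, under weaker assumptions.
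\end{abstract}

\noindent{\footnotesize {\it 2020 Mathematics Subject Classification.} 35J25; 35J10; 31B10; 35C15.\\
{\it Key words.} Poisson kernel; good measures; reduced measures; boundary trace.}

\tableofcontents

\section{Introduction}

Consider a smooth bounded domain $\Om\subset\mathbb R^N$, a nonnegative $V\in L^\infty_{loc}(\Om)$, and the problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
L_Vu:=-\Delta u+Vu=0&\quad\text{in }\Om\\
u=\mu&\quad\text{on }\bd,
\end{array}\right.
\end{equation}
where $\mu$ belongs to the space $\MM(\bd)$ of finite signed Borel measures. Write $\rho$ for the first positive Dirichlet eigenfunction of $-\Delta$, and $L^1_\rho=L^1(\Om;\rho\,dx)$. A function $u\in L^1(\Om)$ solves \eqref{P} when $Vu\in L^1_\rho$ and
\begin{equation}\label{weak}
\int_\Om(-u\Delta\zeta+Vu\zeta)\,dx=-\int_{\bd}\frac{\partial\zeta}{\partial\mathbf n}\,d\mu
\end{equation}
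for all $\zeta\in C^1(\overline\Om)$ which vanish on $\bd$ and have a bounded Laplacian. The measure $\mu$ is then said to be {\it good}, and the solution is denoted by $u_\mu$.

Let $K_y=K(\cdot,y)$ be the Poisson kernel of $-\Delta$, let $\KK[\mu]=\int K_y\,d\mu(y)$, and put
\begin{equation}\label{a}
a(y)=\int_\Om K_yV\rho\,dx,\qquad Z_V=\{y\in\bd:a(y)=\infty\}.
\end{equation}
A measure is {\it admissible} when $\int_\Om\KK[|\mu|]V\rho\,dx=\int_{\bd}a\,d|\mu|$ is finite. The main theorem of V\'eron and Yarur is the first of the following three assertions, which the other two complete \cite[Theorems 3.10, 3.11 and 3.8]{VY}.

\smallskip
{\it
\noindent 1- Every $\mu\in\MM_+(\bd)$ with $\mu(Z_V)=0$ is good.

\smallskip
\noindent 2- These measures are exactly the weak* limits of increasing sequences of positive admissible measures.

\smallskip
\noindent 3- The class of good measures is closed under increasing weak* limits.}
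\smallskip

Their proof starts from the solvability of \eqref{P} for bounded potentials and from the $L^1$ estimates of Brezis. It truncates $V$ in order to treat admissible measures, establishes 3- by a second passage to the limit, and finally truncates $\mu$. They also study the reduced measure $\mu^*$, a notion which comes from \cite{BMP} and \cite{BP}, and the set $Z_V^*\subset\bd$ on which the Poisson kernel $K_V$ of $L_V$ vanishes. The complete picture is the following.

\smallskip
{\it\noindent 4- One has $Z_V^*\subset Z_V$ and $\mu^*=\chi_{\bd\setminus Z_V^*}\,\mu$. A measure $\mu$ is good if and only if $|\mu|(Z_V^*)=0$, and the only solution is then $\int K_V(\cdot,y)\,d\mu(y)$.}
\smallskip

\noindent The characterization of positive good measures by a single exceptional set is a theorem of Ponce and Wilmet \cite[Theorem 3]{PW}, who allow $V\in L^1_{loc}(\Om)$. Their proof takes four sections and relies on Kato's inequality, a pointwise normal derivative attached to $L_V$, and a theory of duality solutions.

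In the present note we truncate neither $V$ nor $\mu$. We solve the classical Dirichlet problem in interior domains with the continuous datum $K_y$, pass to the limit for each $y$ separately, and integrate in $y$ only at the end. If $\GG$ is the Green operator of $-\Delta$, the limit $k_y=K_V(\cdot,y)$ satisfies
\[
k_y+\GG[Vk_y]=K_y\qquad\text{unless }k_y\equiv0 .
\]
For $y\notin Z_V$ this identity is dominated convergence, and 1- follows at once (Section 2). For the other points it comes from the homogeneity of the equation, and 3- and 4- follow (Section 3). Of $L_V$ we use only interior regularity and the Dirichlet problem with a bounded potential and continuous data. No $L^1$ estimate, Kato inequality, duality or capacity is involved.

The devices themselves are classical in potential theory, and the simplification lies in the order in which they are applied. The study of $u+\GG[Vu]=h$ by exhaustion, and the sufficiency of $\GG[Vh]<\infty$, can be found in the works of Grigor'yan and Hansen \cite{GH} and of Bogdan and Hansen \cite{BH}. Ancona \cite{An} works with the same kernel, seen as the largest $L_V$-harmonic minorant of $K_y$, and with its integrals. By means of the Martin theory of $L_V$ he proves the deeper fact that $Z_V^*=Z_V$ when $\rho^2V$ is bounded. The alternative displayed above is an analytic form of the zero-one law for conditioned Brownian motion which underlies Dynkin's singular points \cite{Dy}. None of these results is used below.

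The last section concerns the other principal results of \cite{VY}, on the boundary trace of an arbitrary positive solution $u$ of $L_Vu=0$. With $d(x)=\operatorname{dist}(x,\bd)$, set
\begin{equation}\label{M}
M_\e=\sup_{z\in\overline\Om,\ d(z)=\e}\ \int_\Om V(x)\frac{(d(x)-\e)_+^2}{|x-z|^N}\,dx\qquad(\e\ge0\text{ small}).
\end{equation}

{\it\noindent 5- If $M_0<\infty$, the extended boundary trace $\nu(u)$ is a bounded measure. If $N=2$ and $M_0<\infty$, or if $N$ is arbitrary and $\liminf_{\e\downarrow0}M_\e<\infty$, then $u=u_{\nu(u)}$.}
\smallskip

\noindent In \cite[Theorems 5.8, 5.9 and 5.15]{VY} the integrands in \eqref{M} are assumed to be uniformly integrable, and the proofs proceed by contradiction and compactness. We replace compactness by a known exponential inequality (see \cite{GV}), whose short proof is included. This is why bounded integrals suffice.

\section{The kernel approach}

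For $0\le\e\le\e_0$, with $\e_0$ small, $\Om_\e=\{x\in\Om:d(x)>\e\}$ is a smooth domain. We denote its boundary by $\Sigma_\e$, and the Green function and Green operator of $-\Delta$ in it by $G_\e$ and $\GG_\e$. The index is omitted when $\e=0$. Extended by zero, $G_\e$ increases to $G$ as $\e\downarrow0$. A function is {\it $L_V$-harmonic} if it solves $L_Vu=0$ in the sense of distributions. It then belongs to $W^{2,p}_{loc}$ for all $p<\infty$, and we take it continuous.

We use three standard facts about the Laplacian (see \cite{AG} and \cite[Chapter 1]{MVb}).

\smallskip
\noindent(A) Let $f\ge0$ be locally bounded and $x\in\Om$. Then $\GG[f](x)<\infty$ if and only if $f\in L^1_\rho$, because $G(x,\cdot)$ is comparable to $\rho$ near $\bd$. In that case $\GG[f]$ is continuous in $\Om$ and $-\Delta\GG[f]=f$.

\smallskip
\noindent(B) The map $\mu\mapsto\KK[\mu]$ is injective on $\MM(\bd)$, and sends $\MM_+(\bd)$ onto the cone of nonnegative harmonic functions.

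\smallskip
\noindent(C) For $f\in L^1_\rho$, the unique weak solution of $-\Delta w=f$ with boundary datum $\mu$ is $\GG[f]+\KK[\mu]$. Thus $u$ solves \eqref{P} if and only if $Vu\in L^1_\rho$ and
\begin{equation}\label{IE}
u+\GG[Vu]=\KK[\mu].
\end{equation}

For $\e>0$ the potential is bounded in $\Om_\e$. Hence each $g\in C(\Sigma_\e)$ has a unique extension $P_\e g\in C(\overline\Om_\e)$ which is $L_V$-harmonic in $\Om_\e$, and $P_\e$ is linear and order preserving \cite[Theorem 9.1 and Corollary 9.18]{GT}. If $H_\e g$ is the harmonic extension, then
\begin{equation}\label{PH}
P_\e g+\GG_\e[VP_\e g]=H_\e g,
\end{equation}
since both sides are harmonic and equal $g$ on $\Sigma_\e$. In particular $0\le P_\e g\le H_\e g$ when $g\ge0$. So if $h\ge0$ is harmonic in $\Om$, then $0\le P_\e h\le h$, and $P_{\e'}h=P_\e P_{\e'}h\le P_\e h$ in $\Om_\e$ for $\e'<\e$.

\begin{definition}\label{ker}
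For $y\in\bd$, we denote by $k_y=K_V(\cdot,y)$ the decreasing limit of $P_\e K_y$ as $\e\downarrow0$, and we set $\KK_V[\mu]=\int k_y\,d\mu(y)$.
\end{definition}

Being a limit of functions continuous in $(x,y)$, the kernel $K_V$ is Borel, and $0\le K_V\le K$. We can already prove assertion 1-.

\begin{theorem}\label{main}
If $\mu\in\MM_+(\bd)$ and $\mu(Z_V)=0$, then $u=\KK_V[\mu]$ solves \eqref{P}.
\end{theorem}

\begin{proof}
Fix $x\in\Om$ and $y\in\bd$. For small $\e$, \eqref{PH} reads
\begin{equation}\label{Ke}
P_\e K_y(x)+\int_{\Om_\e}G_\e(x,\xi)V(\xi)P_\e K_y(\xi)\,d\xi=K_y(x).
\end{equation}
The integrand is at most $G(x,\cdot)VK_y$, which by (A) is integrable when $y\notin Z_V$. For such $y$, dominated convergence gives
\begin{equation}\label{key}
k_y+\GG[Vk_y]=K_y .
\end{equation}
This holds for $\mu$-almost every $y$. Integrating with respect to $\mu$, we obtain \eqref{IE} by Tonelli's theorem. In particular $u$ is locally bounded and $\GG[Vu]$ is finite, so $Vu\in L^1_\rho$ by (A).
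\end{proof}

Assertion 2- is measure theory. Suppose that $\mu_n$ increases and converges weak* to $\mu$. Then $\mu-\mu_n$ is nonnegative, and testing with the constant $1$ shows that its mass tends to $0$. Hence, for every Borel set $E$,
\begin{equation}\label{null}
|\mu_n|(E)=0\ \text{ for all }n\quad\Longrightarrow\quad|\mu|(E)=0.
\end{equation}

\begin{proposition}\label{adm}
A measure $\mu\in\MM_+(\bd)$ satisfies $\mu(Z_V)=0$ if and only if it is the weak* limit of an increasing sequence of positive admissible measures.
\end{proposition}

\begin{proof}
If $\mu(Z_V)=0$, take $\mu_n=\chi_{\{a\le n\}}\mu$. Conversely, $\int a\,d\mu_n<\infty$ forces $\mu_n(Z_V)=0$, and \eqref{null} applies.
\end{proof}

\Remark The capacity $C_V(E)$ of \cite{VY} is the supremum of $\mu(E)$ over the positive measures carried by $E$ with $\int a\,d\mu\le1$. It is at most $\sup_E1/a$, and multiples of Dirac masses show that equality holds. The hypothesis of Theorem \ref{main} therefore says exactly that $\mu$ does not charge Borel sets of zero $C_V$-capacity.

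\section{The vanishing set and reduced measures}

For fixed $x$, the functional $g\mapsto P_\e g(x)$ is a positive measure on $\Sigma_\e$. Thus $P_\e\KK[\mu]=\int P_\e K_y\,d\mu(y)$ by Fubini's theorem, and by dominated convergence
\begin{equation}\label{lim}
\lim_{\e\downarrow0}P_\e\KK[\mu]=\KK_V[\mu]\qquad\text{for all }\mu\in\MM(\bd).
\end{equation}

\begin{lemma}\label{comp}
Let $u$ be $L_V$-harmonic in $\Om$ and $\mu\in\MM(\bd)$. If $\KK[\mu]\le u+\GG[f]$ for some locally bounded $f\ge0$ in $L^1_\rho$, then $\KK_V[\mu]\le u$. In particular, any solution of \eqref{P} equals $\KK_V[\mu]$.
\end{lemma}

\begin{proof}
We have $P_\e u=u$ and
\[
0\le P_\e\GG[f]\le H_\e\GG[f]=\GG[f]-\GG_\e[f]\longrightarrow0 .
\]
Apply $P_\e$ to the assumed inequality and use \eqref{lim}. If $u$ solves \eqref{P}, then by \eqref{IE} the hypothesis holds for both $(u,\mu)$ and $(-u,-\mu)$, with $f=V|u|$.
\end{proof}

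The functions $P_\e K_y$ and their Laplacians are locally bounded independently of $\e$. They therefore converge locally uniformly, and $k_y$ is $L_V$-harmonic. The {\it vanishing set} is the Borel set
\[
Z_V^*=\{y\in\bd:k_y\equiv0\}=\Big\{y\in\bd:\int_\Om k_y\,dx=0\Big\}.
\]
By Harnack's inequality it is equivalent to require that $k_y$ vanish at one point.

\begin{proposition}\label{alt}
Identity \eqref{key} holds if and only if $y\notin Z_V^*$. In particular $Z_V^*\subset Z_V$.
\end{proposition}

\begin{proof}
Clearly \eqref{key} fails if $k_y\equiv0$. Since it holds outside $Z_V$, the inclusion follows.

Assume $k_y\not\equiv0$. Fatou's lemma in \eqref{Ke} gives $h:=k_y+\GG[Vk_y]\le K_y$, and $h$ is harmonic by (A). By (B), $h$ and $K_y-h$ are the Poisson integrals of two nonnegative measures whose sum is $\delta_y$. Hence $h=\theta K_y$ with $0<\theta\le1$. Now $k_y\le h$, so
\[
k_y=P_\e k_y\le\theta P_\e K_y\longrightarrow\theta k_y ,
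\]
and therefore $\theta=1$.
\end{proof}

\begin{theorem}\label{char}
For $\mu\in\MM(\bd)$ put $\mu^*=\chi_{\bd\setminus Z_V^*}\,\mu$.

\smallskip
\noindent(i) $\mu^*$ is good and $u_{\mu^*}=\KK_V[\mu]$.

\smallskip
\noindent(ii) $\mu$ is good if and only if $|\mu|(Z_V^*)=0$.

\smallskip
\noindent(iii) The weak* limit of an increasing sequence of good measures is good.

\smallskip
\noindent(iv) If $\mu\ge0$, then $\mu^*$ is the largest good measure below $\mu$.
\end{theorem}

\begin{proof}
By Proposition \ref{alt}, $k_y+\GG[Vk_y]=\chi_{\bd\setminus Z_V^*}(y)K_y$ for every $y$. Integration with respect to $\mu_+$ and $\mu_-$, as in Theorem \ref{main}, gives (i), hence the sufficiency in (ii). If $\mu$ is good, its solution is $\KK_V[\mu]=u_{\mu^*}$ by Lemma \ref{comp}. Then $\KK[\mu]=\KK[\mu^*]$ by \eqref{IE}, and $\mu=\mu^*$. This proves (ii), and (iii) follows from \eqref{null}. Finally, a good measure $\lambda\le\mu$ satisfies $\lambda=\lambda^*\le\mu^*$.
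\end{proof}

Assertions 1- to 4- are now proved. In \cite{VY}, the objects $K_V$ and $\mu^*$ are defined by truncating the potential. The next statement, in which one may take $\mu=\delta_y$, shows that they coincide with ours. (The formula for $\mu^*$ in the introduction of \cite{VY} is misprinted, with $Z_V^*$ in place of its complement.)

\begin{corollary}
Let $V_j\ge0$ be bounded and increase to $V$ a.e., and let $\mu\in\MM_+(\bd)$. The solutions $u_j$ of \eqref{P} with potential $V_j$ decrease to $\KK_V[\mu]=u_{\mu^*}$.
\end{corollary}

\begin{proof}
Let $h=\KK[\mu]$, and let $P^j_\e$ be the extension operator for $V_j$. Since $Z_{V_j}=\emptyset$, the solution $u_j$ exists and equals $\inf_\e P^j_\e h$. For fixed $\e$, the maximum principle shows that $P^j_\e h$ decreases with $j$. By \eqref{PH} its limit $w$ satisfies $w+\GG_\e[Vw]=h$, so $w=P_\e h$. It remains to exchange the infima in $j$ and $\e$.
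\end{proof}

\section{The boundary trace}

Let $u>0$ be $L_V$-harmonic in $\Om$. We recall the definitions of \cite{MV} and \cite{VY}. The {\it regular set} $\mathcal R(u)$ consists of the boundary points having an open neighbourhood $U$ such that $\chi_UVu\in L^1_\rho$. The {\it singular set} is $\mathcal S(u)=\bd\setminus\mathcal R(u)$. If $\sigma$ is the projection onto $\bd$, the regular part of the trace is the Radon measure $\mu_u$ on $\mathcal R(u)$ given by
\begin{equation}\label{tr}
\int\zeta\,d\mu_u=\lim_{\e\downarrow0}\int_{\Sigma_\e}(\zeta\circ\sigma)\,u\,dS\qquad\text{for all }\zeta\in C_c(\mathcal R(u)).
\end{equation}
For a good measure $\mu\ge0$, let $v_\mu=\min\{u,u_\mu\}$. The swept measure $\gamma_u(\mu)$ is the trace of the nonnegative superharmonic function $v_\mu+\GG[Vv_\mu]$. In other words, $\KK[\gamma_u(\mu)]$ is the greatest harmonic minorant of this function. The {\it extended trace} is
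\begin{equation}\label{ext}
\nu(u)(E)=\mu_u(E\cap\mathcal R(u))+\sup_\mu\gamma_u(\mu)(E\cap\mathcal S(u)),
\end{equation}
where $\mu$ runs over the positive good measures carried by $\mathcal S(u)$. Since $\gamma_u(\mu)$ increases with $\mu$, this is the supremum of an upward directed family, and $\nu(u)$ is a Borel measure.

\subsection{The exponential estimate}

Fix $x_0\in\Om_{\e_0}$. We need two more facts about the Laplacian (see \cite{Wi}, \cite{Zh} and \cite[Chapter 1]{MVb}).

\smallskip
\noindent(D) Let $K^\e$ be the Poisson kernel of $\Om_\e$. For $x\in\Om_\e$ and $z\in\Sigma_\e$,
\[
c^{-1}\frac{d(x)-\e}{|x-z|^N}\le K^\e(x,z)\le c\,\frac{d(x)-\e}{|x-z|^N},\qquad
G_\e(x_0,x)\le c\,\frac{d(x)-\e}{|x-x_0|^{N-1}}.
\]
The constant is independent of $\e\in[0,\e_0]$, the domains $\Om_\e$ being uniformly smooth.

\smallskip
\noindent(E) In the sense of \eqref{tr}, with $\zeta\in C(\bd)$, the function $\KK[\mu]+\GG[f]$ has trace $\mu$ whenever $f\in L^1_\rho$.

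\smallskip
Below, $C$ depends only on $\Om$, $V$ and $x_0$. By (D) we have $\GG_\e[VK^\e(\cdot,z)](x_0)\le C(1+M_\e)$. Indeed, a fixed small ball around $x_0$, where $V$ is bounded, contributes at most $C$, and its complement at most $CM_\e$. Moreover $K^\e(x_0,z)\ge1/C$. Integrating in $z$ we find, for $0\le\e\le\e_0$,
\begin{equation}\label{Gh}
\GG_\e[Vh](x_0)\le C(1+M_\e)\,h(x_0)\qquad\text{for every harmonic }h>0\text{ in }\Om_\e.
\end{equation}

The following inequality is well known. We prove it by a logarithmic substitution, as Grigor'yan and Verbitsky do in \cite{GV}.

\begin{lemma}\label{exp}
Let $0<\e\le\e_0$, let $g\in C(\Sigma_\e)$ be positive, and put $v=P_\e g$, $h=H_\e g$. Then
\[
h\le v\exp\big(\GG_\e[Vh]/h\big)\qquad\text{in }\Om_\e .
\]
\end{lemma}

\begin{proof}
By the strong maximum principle $v>0$. So $\varphi=\log(h/v)$ belongs to $W^{2,p}_{loc}(\Om_\e)\cap C(\overline\Om_\e)$ and vanishes on $\Sigma_\e$. From $\Delta\varphi=|\nabla v|^2/v^2-|\nabla h|^2/h^2-V$ we get
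\[
-\Delta(h\varphi)=Vh-h|\nabla\varphi|^2\le Vh .
\]
The maximum principle gives $h\varphi\le\GG_\e[Vh]$.
\end{proof}

\subsection{The singular set}

\begin{theorem}\label{reg}
Assume that $\liminf_{\e\downarrow0}M_\e<\infty$, or that $N=2$ and $M_0<\infty$. Then every positive $L_V$-harmonic function $u$ satisfies $\mathcal S(u)=\emptyset$ and $u=u_{\nu(u)}$.
\end{theorem}

\begin{proof}
Since $P_\e u=u$, we deduce from \eqref{PH}, Lemma \ref{exp} and \eqref{Gh} that
\[
\GG_\e[Vu](x_0)\le H_\e u(x_0)\le e^{C(1+M_\e)}u(x_0).
\]
Under the first assumption $\GG[Vu](x_0)$ is therefore finite. So $Vu\in L^1_\rho$ and $\mathcal S(u)=\emptyset$. The positive harmonic function $u+\GG[Vu]$ equals $\KK[\mu]$ for some $\mu$, which means that $u=u_\mu$. By (E), $\mu=\mu_u=\nu(u)$.

The second assumption implies the first, by an inequality taken from \cite{VY}. For $x\in\Om_\e$ and $z\in\Sigma_\e$ we have $d(x)-\e\le|x-z|$, hence
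\[
\frac{d(x)-\e}{|x-z|}\le\frac{d(x)}{|x-z|+\e}\le\frac{d(x)}{|x-\sigma(z)|}.
\]
When $N=2$, squaring gives $M_\e\le M_0$.
\end{proof}

\subsection{The extended trace}

\begin{theorem}\label{bdd}
If $M_0<\infty$, then $\nu(u)(\bd)\le Cu(x_0)$ for every positive $L_V$-harmonic function $u$.
\end{theorem}

\begin{proof}
Let $\gamma\in\MM_+(\bd)$ be nonzero and $h=\KK[\gamma]$. Since $\GG_\e\le\GG$, Lemma \ref{exp} and the case $\e=0$ of \eqref{Gh} give $h(x_0)\le CP_\e h(x_0)$. Letting $\e\downarrow0$, we get $\gamma(\bd)\le C\,\KK_V[\gamma](x_0)$. By Lemma \ref{comp}, for locally bounded $f\ge0$ in $L^1_\rho$,
\begin{equation}\label{mass}
\KK[\gamma]\le u+\GG[f]\quad\Longrightarrow\quad\gamma(\bd)\le Cu(x_0).
\end{equation}
This applies to $\gamma=\gamma_u(\mu)$ and $f=Vv_\mu$, for every good $\mu\ge0$, and bounds the second term of \eqref{ext}.

For the first term, let $\zeta\in C_c(\mathcal R(u))$ with $0\le\zeta\le1$. Choose an open set $U\supset\operatorname{supp}\zeta$ of $\mathbb R^N$ such that $\chi_UVu\in L^1_\rho$, and let $h_\e=H_\e[(\zeta\circ\sigma)u]$. For small $\e$ these boundary data have bounded integrals, by \eqref{tr}, and their supports stay at a fixed positive distance from $\mathbb R^N\setminus U$. Since $\GG[1]\ge d/C$, (D) provides a constant $A>0$, independent of $\e$, such that $h_\e\le\GG[A]$ in $\Om_\e\setminus U$. The function
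\[
s=u+\GG[\chi_UVu+A]
\]
is superharmonic in $U\cap\Om$, and it dominates $h_\e$ on $\Sigma_\e$ and in $\Om_\e\setminus U$. Hence $h_\e\le s$ in $\Om_\e$. By (D) and \eqref{tr},
\[
s(x)\ge\liminf_{\e\downarrow0}h_\e(x)\ge c^{-1}d(x)\int\frac{\zeta(y)\,d\mu_u(y)}{|x-y|^N}\ge c^{-2}\,\KK[\zeta\mu_u](x).
\]
Now \eqref{mass} gives $\int\zeta\,d\mu_u\le Cu(x_0)$, and we take the supremum over $\zeta$.
\end{proof}

\Remark The hypotheses of \cite{VY} imply ours. (The weight is written $(\rho-\e)_+$ there, $\rho$ being used in that part of the paper as the distance to the boundary.) Theorems 5.8 and 5.15 of \cite{VY} assume that the integrands in \eqref{M} form a uniformly integrable family for $\e=0$. Theorem 5.9 assumes the same for $0<\e\le\e_0$. Cutting $\Om$ into finitely many sets of small measure, we obtain $M_0<\infty$ and $\sup_{\e>0}M_\e<\infty$ respectively.

In the introduction of \cite{VY} the assumption is instead that
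\[
\int_0^\delta\Big(\int_{\Om\cap B_r(z)}V\,(d-\e)_+^2\,dx\Big)\frac{dr}{r^{N+1}}\longrightarrow0\qquad\text{as }\delta\to0,
\]
uniformly in the same parameters. Fix $\delta$ so that this quantity is at most $1$. Then the inner integrals with $r=\delta/2$ are uniformly bounded. Letting $\e\downarrow0$ if necessary and covering $\bd$ by finitely many balls, we see that $Vd^2\in L^1(\Om)$. Since $|x-z|^{-N}=N\int_{|x-z|}^\infty r^{-N-1}dr$, it follows that $M_\e\le N+\delta^{-N}\int_\Om Vd^2\,dx$.

\end{document}
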